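\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
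\newcommand{\one}{\mathbf{1}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Kp}{\widehat{K}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Ainf}{A_{\inf}}

\begin{document}

\title{An Atiyah--Segal theorem for noncommutative group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite $p$-group $G$ act by arbitrary autoequivalences on an admissible subcategory $\cC$ of the derived category of a smooth complex projective variety. We compute the dimensions of the even and odd Hochschild homology of the invariant category $\cC^G$ from the action of $G$ on the topological $K$-theory of $\cC$. We deduce a Smith inequality for twisted Hochschild homology in characteristic zero. We also show that the Chern character of $\cC^G$ has a full lattice as its image unless its topological $K$-theory contains divisible $p$-torsion. No geometric model for $\cC^G$ is assumed.
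\end{abstract}

\maketitle
\tableofcontents

When a reductive group $G$ acts on a smooth variety $X$, the cyclic homology of $\Perf(X/G)$ is often a topological invariant. For a large class of actions, Halpern-Leistner and Pomerleano \cite{HLP} identify it with the complexified equivariant $K$-theory of $X^{an}$. Their argument uses the geometry of the action: it stratifies $X/G$ and reduces to smooth projective varieties.

A derived category usually has more symmetries than the underlying variety. Examples of finite order come from Fourier transforms, from products of spherical twists, and from Serre functors of Kuznetsov components. If $G$ is a finite group of such symmetries of a category $\cC$, then the invariant category $\cC^G$ plays the role of $\Perf(X/G)$. There are now no fixed loci and no stratification, and $\cC^G$ is not known to embed in the derived category of any variety. Perry \cite{Pe} constructs such embeddings for many actions, and notes that no simple formula is known for the topological $K$-theory of $\cC^G$ in terms of $\cC$.

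This paper shows that the size of the cyclic homology of $\cC^G$ is still a topological invariant of the action, provided that $G$ is a $p$-group.

\subsection*{Homotopy fixed points and Hochschild homology}

Call a dg-category over $\bC$ \emph{geometric} if it is an admissible subcategory of $\Perf(X)$ for a smooth projective $X$. Write $K^{top}$ for Blanc's topological $K$-theory \cite{Bl}, and $\Kp$ for its completion at a fixed prime $p$. For a geometric category, $\Kp(\cC)$ is a summand of the $p$-adic topological $K$-theory spectrum of $X^{an}$. We write $\HH_{ev}$ and $\HH_{odd}$ for the sums of the even and of the odd Hochschild homology groups. For smooth proper categories these have the dimensions of $\HP_0$ and $\HP_1$, by Kaledin's theorem \cite{Ka}.

\begin{thmx}[Theorems \ref{thm:dimension} and \ref{thm:sectors}] \label{thm:A}
Let a finite $p$-group $G$ act on a geometric category $\cC$. Then
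\[
\dim_\bC \HH_{ev}(\cC^G) = \rk_{\bZ_p} \pi_0 \Kp(\cC)^{hG}, \qquad \dim_\bC \HH_{odd}(\cC^G) = \rk_{\bZ_p} \pi_1 \Kp(\cC)^{hG}.
\]
Suppose that $G$ is cyclic of order $p^k$, with generator $g$ and faithful character $\chi$. Let $\Phi$ be the $p^k$-th cyclotomic polynomial. Then the even and odd parts of the twisted Hochschild homology $\HH_\ast(\cC,g)$ have dimensions
\[
\dim_{\bQ_p(\zeta_{p^k})} \big( \pi_i \Kp(\cC)^{hG} \big/ \Phi(\chi) \big)[1/p], \qquad i = 0,1.
\]
\end{thmx}

When $G$ acts on $X$ itself and $\cC = \Perf(X)$, this follows from \cite{HLP} and the Atiyah--Segal completion theorem \cite{AS}. For a categorical action, the Lefschetz formula \cite{Po} gives the Euler characteristic of $\HH_\ast(\cC,g)$. Theorem \ref{thm:A} gives the even and odd parts separately. The second formula applies to every element of prime power order in an arbitrary finite group.

\begin{ex*}
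Let $E$ be an elliptic curve and let $\cC = \Perf([E/\pm 1])$. This category has a full exceptional collection, so $K^{top}(\cC)$ is a sum of copies of $KU$. The dual group $G = \bZ/2$ acts on it with $\cC^G = \Perf(E)$, and $\HH_\ast(\cC,g) = H^1(E;\bC)$. Thus homotopy fixed points recover odd cohomology which is absent from $\cC$.
\end{ex*}

\subsection*{Connections with Smith theory}

One should think of $\HH_\ast(\cC,g)$ as the cohomology of the fixed locus of $g$. The classical bound on the size of a fixed locus has the following counterpart.

\begin{thmx}[Theorem \ref{thm:smith}] \label{thm:B}
If $g$ generates an action of a cyclic $p$-group on a geometric category $\cC$, then
\[
\dim_\bC \HH_\ast(\cC,g) \leq \dim_{\mathbb{F}_p} \big( K^{top}_0(\cC;\bZ/p) \oplus K^{top}_1(\cC;\bZ/p) \big)^g .
\]
\end{thmx}

Lipshitz and Treumann \cite{LT} prove a Smith inequality for Hochschild homology of bimodules in characteristic $2$, under a formality hypothesis. In Theorem \ref{thm:B} the left side lives in characteristic $0$, and only the right side sees the prime.

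\subsection*{Comparing two homological equivalences}

The proof has two parts. The first is the descent theorem of Clausen, Mathew, Naumann and Noel \cite{CMNN}. It identifies $\Kp(\cC^G)$ with $\Kp(\cC)^{hG}$, and it implies that $\cC^G$ satisfies the K\"unneth formula for $\Kp$ (Definition \ref{def:kunneth}). The second part compares $\Kp$ with Hochschild homology.

\begin{thmx}[Theorem \ref{thm:equivalences}] \label{thm:C}
Let $\cA$ be a smooth and proper dg-category over $\bC$ which satisfies the K\"unneth formula at one prime $p$. A class in $K_0(\cA)$ vanishes in $\HH_0(\cA)$ if and only if it is torsion in $\pi_0\Kp(\cA)$.
\end{thmx}

We prove this with $p$-adic Hodge theory. The prime is dictated by $G$, so we cannot assume good reduction. In place of an integral model we use the refined invariants of Efimov and Scholze, which rest on Efimov's rigidity theorem \cite{Ef}; see also \cite{MW}.

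\begin{rem*}
Noncommutative $p$-adic Hodge theory was developed in the case of good reduction in \cite{PV, Ma}, and \cite{Ma} compares it with $\Kp$ for geometric categories. The recent preprint \cite{PP} attaches $p$-adic Galois representations to smooth proper categories without any integral model. Section \ref{sect:padic} is close to that work in spirit, and we expect that Theorem \ref{thm:C} can also be extracted from it. We give a direct proof of the statement we need, and do not use \cite{PP}. The results we claim as new are Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D}.
\end{rem*}

\subsection*{The lattice conjecture}

Blanc's lattice conjecture \cite{Bl}, which makes precise a proposal of \cite{KKP}, says that $\ch : K^{top}_\ast(\cA) \otimes \bC \to \HP_\ast(\cA)$ is an isomorphism for smooth and proper $\cA$. We do not prove it, even for $\cA = \cC^G$, and so we do not construct a Hodge structure on $K^{top}(\cC^G)$. For these categories we reduce the conjecture to a finiteness property.

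\begin{thmx}[Theorem \ref{thm:lattice}] \label{thm:D}
Let $\cA = \cC^G$ be as in Theorem \ref{thm:A}. The image of the Chern character is a full lattice for both $\cA$ and $\cA^{\op}$ if and only if $K^{top}_\ast(\cA)$ contains no copy of $\bQ_p/\bZ_p$. If the groups $K^{top}_i(\cA)$ are finitely generated, then the lattice conjecture holds for $\cA$.
\end{thmx}

\subsection*{Further questions}

\subsubsection*{Divisible torsion}
Theorem \ref{thm:A} produces the expected number of $p$-adic classes. They could in principle come from the Tate module of $K^{top}_\ast(\cC^G)$ rather than from integral classes.

\begin{quest*}
Can the topological $K$-theory of a smooth proper dg-category contain $\bQ_p/\bZ_p$?
\end{quest*}

\subsubsection*{Galois representations}
If $\cC$ and the action are defined over a number field, then its Galois group acts on $\pi_\ast \Kp(\cC)^{hG}$.

\begin{quest*}
Does this representation always occur in the cohomology of a variety? Is it pure?
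\end{quest*}

\subsubsection*{Context}
All dg-categories are small, pretriangulated and idempotent complete, and we regard them as linear stable $\infty$-categories. A group action is a functor from $BG$ to the $\infty$-category of dg-categories. We write $K$ for nonconnective algebraic $K$-theory, and $M/a$ for the cone of an endomorphism $a$ of $M$. Tensor products of $p$-complete objects are $p$-completed.

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$K$}{K}-theory of a quotient}

\subsection{Recollections}

Blanc shows that $K^{top}(\Perf(X))$ is the topological $K$-theory of $X^{an}$ \cite{Bl}. Antieau and Heller \cite{AH} show that, for every dg-category over $\bC$, algebraic and semi-topological $K$-theory agree with finite coefficients. Hence the natural map $K \to K^{top}$ induces
\[
L_{K(1)} K(\cA) \simeq \Kp(\cA).
\]
In particular $\Kp$ does not depend on the topology of $\bC$. It is a lax symmetric monoidal functor to $p$-complete modules over $\Kp(\bC) = KU_p$.

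We will use the following case of \cite[Theorem C]{CMNN}: if a finite $p$-group $G$ acts on a $\bZ[1/p]$-linear stable $\infty$-category $\cC$, then
\begin{equation} \label{eqn:descent}
L_{K(1)} K(\cC^G) \xrightarrow{\ \simeq\ } \big(L_{K(1)}K(\cC)\big)^{hG}.
\end{equation}

\subsection{The K\"unneth formula}

\begin{lem} \label{lem:formal}
Let $L$ be a lax symmetric monoidal functor with $L(\one) = \one$, and let $A$ be a dualizable object of its source. The following are equivalent:
\begin{enumerate}
\item the map $\one \to L(A \otimes A^\vee)$ given by coevaluation lifts to $L(A) \otimes L(A^\vee)$;
\item $L(A) \otimes L(B) \to L(A \otimes B)$ is an equivalence for all $B$.
\end{enumerate}
In this case $L(A)$ is dualizable, with dual $L(A^\vee)$.
\end{lem}

\begin{proof}
Clearly (2) implies (1). Given a lift, consider
\[
L(A \otimes B) \to L(A) \otimes L(A^\vee) \otimes L(A \otimes B) \to L(A) \otimes L(A^\vee \otimes A \otimes B) \to L(A) \otimes L(B).
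\]
The triangle identity for $A$ shows that this is a section of the map in (2). Taking $B = \one$ gives a triangle identity for the pair $L(A), L(A^\vee)$, and the other follows by symmetry. The first of these, tensored with $L(B)$, shows that the section is also a retraction.
\end{proof}

A smooth and proper dg-category $\cA$ is dualizable, with dual $\cA^{\op}$.

\begin{defn} \label{def:kunneth}
A smooth and proper dg-category $\cA$ over $\bC$ \emph{satisfies the K\"unneth formula at $p$} if the conditions of Lemma \ref{lem:formal} hold for $L = \Kp$.
\end{defn}

For such $\cA$, the groups $\pi_i\Kp(\cA)$ are finitely generated over $\bZ_p$. The class of these categories is closed under opposites, tensor products and admissible subcategories. It contains $\Perf(X)$ for smooth projective $X$, by the K\"unneth formula in topology. So it contains all geometric categories.

\begin{prop} \label{prop:quotient}
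If $\cC$ satisfies the K\"unneth formula at $p$ and a finite $p$-group $G$ acts on $\cC$, then $\cC^G$ satisfies the K\"unneth formula at $p$, and $\Kp(\cC^G) \simeq \Kp(\cC)^{hG}$.
\end{prop}

\begin{proof}
Since $|G|$ is invertible, every equivariant object is a summand of an induced one. Thus $\cC^G$ is the homotopy orbit category, which is generated by the crossed product $\cC \rtimes G$. It is proper, and it is smooth because its diagonal bimodule is a summand of the one induced from $\cC$. Also $\cC^G \otimes \cB \simeq (\cC \otimes \cB)^G$ for every $\cB$. By \eqref{eqn:descent}, the K\"unneth map for $\cC^G$ and $\cB$ is
\[
\Kp(\cC)^{hG} \otimes \Kp(\cB) \to \big(\Kp(\cC) \otimes \Kp(\cB)\big)^{hG}.
\]
For a finite group, homotopy fixed points and homotopy orbits agree $K(1)$-locally \cite{GS}. Orbits commute with tensor products, so this map is an equivalence.
\end{proof}

\section{Hochschild homology and \texorpdfstring{$p$}{p}-adic \texorpdfstring{$K$}{K}-theory} \label{sect:padic}

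In this section we prove Theorem \ref{thm:C}. We attach to $\cA$ a dualizable object $\bF(\cA)$ of an auxiliary category. Its $p$-completion is governed by $\Kp(\cA)$. Its reductions modulo a sequence of elements $t_n$, which converge to $p$, are governed by $\HH(\cA)$. An estimate on denominators then compares the two.

\subsection{The coefficient category}

Fix an isomorphism of fields $\bC \simeq \bC_p$, and let $\cO \subset \bC_p$ be the ring of integers. Let $\Ainf = W(\cO^\flat)$, with Frobenius $\varphi$, and put
\[
\varpi = [p^\flat], \qquad \xi = p - \varpi, \qquad t_n = \varphi^n(\xi) = p - \varpi^{p^n}.
\]
Let $R = \THH(\cO;\bZ_p)$. By \cite[Section 6.1]{BMS}, $R$ is even and
\[
S := \pi_\ast R^{hS^1} = \Ainf[u,\sigma]/(u\sigma - \xi) \ \subset\ \pi_\ast R^{tS^1} = \Ainf[u^{\pm 1}],
\]
where $|u| = -2$ and $|\sigma| = 2$. The cyclotomic Frobenius $\pi_\ast R^{hS^1} \to \pi_\ast R^{tS^1}$ is $\varphi$-linear and sends $u$ to $t_1 u$, up to a unit. We also have $K(\cO;\bZ_p) \simeq ku_p$, and the trace sends the Bott class $\beta$ to a unit multiple of $\varphi^{-1}([\epsilon]-1)\,\sigma$ \cite{HN, BCM}. We will only use the following consequence, where $\theta := u\varpi$:
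\begin{equation} \label{eqn:bott}
\beta \text{ is a unit in } (S/p)[\theta^{-1}] = \bC_p^\flat[u^{\pm 1}].
\end{equation}

Let $\cD$ be the symmetric monoidal category of $p$-complete $R$-modules in spectra with $S^1$-action.\footnote{To form quotients and ind-objects, we restrict to $\kappa$-compact objects for a large cardinal $\kappa$.} Thus $\Hom_\cD(\one,X) = X^{hS^1}$. The functor $F = \THH(-;\bZ_p)$ from $\cO$-linear dg-categories to $\cD$ is a symmetric monoidal localizing invariant which preserves filtered colimits.

Let $\cI \subset \cD$ be the thick tensor ideal generated by the objects $F(\cO/p^m)$, for $m \geq 1$, and the objects killed by a power of $\theta$. Let $\cE$ be the idempotent completion of $\cD/\cI$.

\begin{lem} \label{lem:ideal}
Let $a$ be $p$, or $t_n$ with $n \geq 1$. For $Y \in \cI$, a power of $\theta$ kills $Y/a$. Consequently, if $X$ or $X'$ is killed by a power of $a$, then
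\[
\Hom_\cE(X,X') = \Hom_\cD(X,X')[\theta^{-1}].
\]
\end{lem}

\begin{proof}
For the first claim, it suffices to show that $a$ divides a power of $\theta$ in the ring $\TC^-_\ast(\cO/p^m;\bZ_p)$.

Let $a = p$. We have $L_{K(1)}K(\bZ/p^m) = 0$ by \cite{BCM}, so a power of $\beta$ is divisible by $p$ in $K_\ast(\cO/p^m;\bZ_p)$. Now apply the trace and \eqref{eqn:bott}.

Let $a = t_n$. The ring $\cO/p^m$ is quasiregular semiperfectoid, so $\TC^-_0 = \TP_0$ and Frobenius is an endomorphism of this ring \cite[Section 7.1]{BMS}. The element $\varpi^m$ maps to $p^m = 0$ in $\THH_0$, so it is divisible by $u$ in $\TC^-_\ast$. Applying Frobenius gives $\varpi^{pm} = t_1 b$ with $b \in \TC^-_0$. Hence $\varpi^{p^nm} = t_n \varphi^{n-1}(b)$.

Dividing $\cD$ by the objects killed by a power of $\theta$ inverts $\theta$ on mapping spectra. In that quotient $a$ is invertible on $\cI$, so the objects killed by a power of $a$ are left and right orthogonal to $\cI$. This gives the second claim.
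\end{proof}

For $M \in \cE$, put $\Gamma(M) = \Hom_\cE(\one,M)$, and let $\Gh(M)$ be its $p$-completion. By the lemma,
\[
\pi_\ast \Gh(\one) = W(\bC_p^\flat)[u^{\pm 1}].
\]
By \eqref{eqn:bott}, the ring $\Gh(\one)$ and all its $p$-complete modules are $K(1)$-local.

\subsection{The realization functor}

Let $\cU$ be the universal finitary localizing invariant of $\cO$-linear dg-categories, with target $\Mot_\cO$. We use three results about it.
\begin{enumerate}
\item[(M1)] $\Mot_\cO$ is rigid \cite{Ef}. Hence the colimit functor from ind-objects to $\Mot_\cO$ has a symmetric monoidal left adjoint $\hat{y}$. For a trace-class map $N \to N'$, the induced map of constant ind-objects factors through $\hat{y}(N')$.
\item[(M2)] Proper categories are nuclear \cite{Ef}. In particular, a functor from a finitely presented dg-category to a proper one induces a trace-class map of motives.
\item[(M3)] $\cU$ is a Dwyer--Kan localization \cite{RSW}.
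\end{enumerate}
Following \cite{Ef}, we refine $F$ by precomposing with $\hat{y}$. This gives a symmetric monoidal, colimit preserving functor
\[
\bF : \Mot_\cO \xrightarrow{\ \hat{y}\ } \Ind(\Mot_\cO) \xrightarrow{\ \Ind(F)\ } \Ind(\cD) \longrightarrow \Ind(\cE).
\]

\begin{lem} \label{lem:generic}
The unit map $\one \to \bF(\Perf(\bC_p))$ is an equivalence.
\end{lem}

\begin{proof}
We first show that $\bF(\cO/x) = 0$ for $x = p^m$. The algebra $\cO/x^2$ has the free resolution $\cO\langle \xi_1,\xi_2,\dots\rangle$, where
\[
|\xi_k| = 2k-1, \qquad d\xi_1 = x^2, \qquad d\xi_k = \sum_{i+j=k} \xi_i\xi_j \quad (k \geq 2).
\]
Indeed, giving $\xi_k$ weight $k$, the associated graded is the standard resolution of the exterior algebra on $\xi_1$. Let $E = \cO\langle \eta \rangle$ with $|\eta| = 1$ and $d\eta = x$. Define $c_1 = 1$ and $c_k = \sum_{i+j=k} c_ic_j$. Then $\xi_k \mapsto c_k x \eta^{2k-1}$ is a map of dg-algebras, so we have maps $\cO/x^2 \to E \to \cO/x$.

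The algebra $E$ is finitely presented and $\cO/x$ is proper over $\cO$. By (M2) and (M1), the unit of the algebra $\bF(\cO/x)$ factors through $F(\cO/x^2)$, which is zero in $\cE$. So $\bF(\cO/x) = 0$. It follows that $\bF$ kills every $\cO/p^m$-linear category.

Let $\cJ$ be the kernel of $\Perf(\cO) \to \Perf(\bC_p)$, which is generated by $\cO/p$. Let $\cJ_m$ be the thick subcategory of $\cO/p^m$-modules generated by $\cO/p$. For $m \geq 2$, the periodic resolution shows that $\operatorname{Ext}^i_{\cO/p^m}(\cO/p,\cO/p) = \cO/p$ for all $i \geq 0$. It also shows that the transition map from $m$ to $m+1$ is the identity for $i \leq 1$ and zero for $i \geq 2$. Hence $\cJ = \operatorname{colim} \cJ_m$ and $\bF(\cJ) = 0$.
\end{proof}

We regard dg-categories over $\bC \simeq \bC_p$ as $\cO$-linear. This preserves tensor products, so Lemma \ref{lem:generic} makes $\bF$ symmetric monoidal on them. If $\cA$ is smooth and proper, then $\bF(\cA)$ is dualizable, hence compact, hence an object of $\cE$. A class $x \in K_0(\cA)$ gives a map $x : \one \to \bF(\cA)$.

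Call a dualizable object of $\cE$ \emph{cellular} if it satisfies the conditions of Lemma \ref{lem:formal} for the functor $\Gh$ to $p$-complete $\Gh(\one)$-modules. By condition (2), the cellular objects form a thick subcategory, and it contains $\one$.

\begin{lem} \label{lem:completion}
If $\cA$ satisfies the K\"unneth formula at $p$, then $\bF(\cA)$ is cellular and
\[
\pi_\ast\Gh(\bF(\cA)) \simeq \pi_\ast\Kp(\cA) \otimes_{\bZ_p} W(\bC_p^\flat).
\]
\end{lem}

\begin{proof}
The lax symmetric monoidal map $K(\cA) \to \Gh(\bF(\cA))$ has $K(1)$-local target, so it factors through $\Kp(\cA)$. The lift of coevaluation for $\Kp$ therefore gives one for $\Gh$. The maps $\Kp(-) \otimes_{KU_p} \Gh(\one) \to \Gh(\bF(-))$ for $\cA$ and $\cA^{\op}$ form a map of dual pairs, and such a map is an equivalence. Finally, $W(\bC_p^\flat)$ is flat over $\bZ_p$.
\end{proof}

\subsection{Hochschild classes}

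Fix $n \geq 2$. For $X \in \cD$, let $\tau_n(X)$ be the proper Tate construction for $C_{p^n} \subset S^1$. This is the $C_{p^n}$-geometric fixed point spectrum of the Borel completion of $X$. The functor $\tau_n$ is exact and lax symmetric monoidal.

\begin{lem} \label{lem:tate}
We have $\tau_n(X) \simeq (X^{hS^1}/t_n)[\theta^{-1}] \simeq \Hom_\cE(\one,X/t_n)$. In particular $\tau_n$ descends to $\cE$, and $\pi_\ast\tau_n(\one) = (\Ainf/t_n)[1/\varpi][u^{\pm 1}]$.
\end{lem}

\begin{proof}
Let $L$ be the standard character of $S^1$. Since $R$ is even, the characters $L^{p^i}$ have Thom classes. Let $a_i \in S_{-2}$ be the resulting Euler classes, which are well defined up to units. Then $X^{hC_{p^n}} = X^{hS^1}/a_n$, and $\tau_n(X) = (X^{hS^1}/a_n)[a_{n-1}^{-1}]$.

The Frobenius $R \to R^{tC_p}$ is equivariant for $S^1 \simeq S^1/C_p$, so it sends $a_i$ to $a_{i+1}$ up to a unit. Starting from $a_0 = u$, we find $a_i = u\,t_1 \cdots t_i$ up to a unit. Thus $\tau_n(X) = (X^{hS^1}/t_n)[a_{n-1}^{-1}]$. For $1 \leq i < n$, the element $t_i$ is a unit multiple of $\varpi^{p^i}$ modulo $t_n$. So inverting $a_{n-1}$ is the same as inverting $\theta$. The remaining claims follow from Lemma \ref{lem:ideal}.
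\end{proof}

The ring $\Ainf/t_n$ is isomorphic to $\cO$. So $\pi_\ast \tau_n(\one)$ is an even graded field of characteristic $0$.

\begin{lem} \label{lem:hochschild}
There is a natural lax symmetric monoidal transformation $\HH(\cA) \to \tau_n(\bF(\cA))$ on dg-categories over $\bC$.
\end{lem}

\begin{proof}
For a spectrum $Y$ there is a lax symmetric monoidal diagonal from $Y$ to the proper Tate construction of $Y^{\otimes p^n}$ \cite[Section III.1]{NS}. Apply it levelwise to the cyclic bar construction and its $p^n$-fold edgewise subdivision, as in the construction of the cyclotomic Frobenius \cite[Section III.2]{NS}, \cite{HN}. This gives a lax symmetric monoidal transformation
\[
\THH \to \tau_n \circ F
\]
on $\cO$-linear dg-categories, where $\THH$ is not completed. Both sides factor through $\Mot_\cO$, and by (M3) so does the transformation. Evaluate it on the ind-object $\hat{y}(\cU(\cA))$ and take the colimit. Since $\THH$ preserves colimits, we obtain $\THH(\cA) \to \tau_n(\bF(\cA))$.

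For $\cA = \Perf(\bC)$ this is a map of $E_\infty$-rings $\THH(\bC) \to \tau_n(\one)$. Its source is the free $E_\infty$-algebra over $\bC$ on $\Omega^1_{\bC/\bQ}[1]$, and its target has no odd homotopy. So it factors through the augmentation $\THH(\bC) \to \bC$. Fix such a factorization. The transformation then extends to $\THH(\cA) \otimes_{\THH(\bC)} \bC = \HH(\cA)$.
\end{proof}

\begin{cor} \label{cor:hochschild}
Let $\cA$ be smooth and proper, $M = \bF(\cA)$ and $x \in K_0(\cA)$.
\begin{enumerate}
\item If $\ch(x) = 0$ in $\HH_0(\cA)$, then $x$ has zero image in $\pi_0\tau_n(M)$.
\item If $\ch(x) \neq 0$, then $b \circ x \neq 0$ for some map $b : M \to \one/t_n$ in $\cE$.
\end{enumerate}
\end{cor}

\begin{proof}
Represent $x$ by an object, that is, by a functor $\Perf(\bC) \to \cA$. Naturality for this functor gives (1). For (2), use the dual functor $x^\vee : \cA^{\op} \to \Perf(\bC)$. Since $\HH$ is symmetric monoidal, $x^\vee$ is nonzero on $\HH_0$. The ring map $\bC \to \pi_0\tau_n(\one)$ is injective, so $x^\vee$ is nonzero on $\pi_0\tau_n(M^\vee) = \pi_0\Hom_\cE(M,\one/t_n)$.
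\end{proof}

\subsection{An estimate on denominators}

Normalize the valuation on $\Ainf/t_n$ so that $\varpi$ has valuation $1$. For a homogeneous element $s = s'u^i$ of $\Ainf[u^{\pm 1}]$, let $v_n(s) \geq 0$ be the valuation of the image of $s'$. Then
\[
v_n(\theta) = 1, \qquad v_n(p) = p^n,
\]
and $v_n([a])$ is independent of $n$ for $a \in \cO^\flat$. In the next proof, maps may have any degree.

\begin{prop} \label{prop:estimate}
Let $X \in \cD$ have cellular image in $\cE$, and assume that $\pi_\ast\Gh(X)$ is torsion-free. Let $f \in \pi_0 X^{hS^1}$ have image $\hat{f} \in \pi_0\Gh(X)$. The following hold for all large $n$.
\begin{enumerate}
\item If $\hat{f} = 0$, then $b \circ f = 0$ for every map $b : X \to \one/t_n$ in $\cE$.
\item If $\hat{f} \neq 0$, then $f$ has nonzero image in $\pi_0\tau_n(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $\pi_\ast\Gh(X)$ is finite free. A basis of its reduction modulo $p$ defines a map in $\cE$ from a finite sum of shifts of $\one/p$ to $X/p$, which is an equivalence on $\Gh$. The cone $Q$ is cellular with $\Gh(Q) = 0$, so $\Gh(Q \otimes Q^\vee) = 0$. Since a power of $p$ kills $Q$, this gives $Q = 0$.

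By Lemma \ref{lem:ideal}, some power $\theta^c$ of $\theta$, acting on $X/p$ in $\cD$, therefore factors through a finite sum of shifts of $\one/p$. The ring $S/p$ has no $\theta$-torsion. We conclude:
\begin{equation} \label{eqn:bounded}
\theta^c \text{ kills all $\theta$-power torsion in } \pi_\ast(X^{hS^1}/p) \text{ and in } \pi_\ast\Hom_\cD(X,\one/p).
\end{equation}

\medskip
\noindent\textit{Case $\hat{f} = 0$:}
\medskip

We construct $f_k \in \pi_\ast X^{hS^1}$ with $\theta^{ck} f = p^k f_k$, starting from $f_0 = f$. Since $\pi_\ast\Gh(X)$ is torsion-free, $f_k$ vanishes there. So its class in $\pi_\ast(X^{hS^1}/p)$ is killed by a power of $\theta$. By \eqref{eqn:bounded} we can write $\theta^c f_k = p f_{k+1}$.

After multiplying $b$ by a power of $\theta$, we may assume that it is a map in $\cD$. Then $b(f_k) \in S/t_n$, and so
\[
ck + v_n(b(f)) \geq kp^n \qquad \text{for all } k.
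\]
If $p^n > c$, this forces $v_n(b(f)) = \infty$. Hence $b \circ f = 0$ in $\cE$.

\medskip
\noindent\textit{Case $\hat{f} \neq 0$:}
\medskip

The module $\pi_\ast\Gh(X^\vee)$ is free and dual to $\pi_\ast\Gh(X)$. This has two consequences. First, for some $j$ there is a map $b_j : X \to \one/p^j$ in $\cE$ with $b_j \circ f \neq 0$. After multiplying by a power of $\theta$, we may assume that $b_j$ is a map in $\cD$. Second, every map $X \to \one/p^k$ in $\cE$ lifts to $\one/p^{k+1}$.

So for a map $b_k : X \to \one/p^k$ in $\cD$, the obstruction to lifting it in $\cD$ is a $\theta$-power torsion element of $\pi_\ast\Hom_\cD(X,\one/p)$. By \eqref{eqn:bounded}, $\theta^c b_k$ lifts to a map $b_{k+1}$. In this way we construct $b_k$ for all $k \geq j$. Let $s_k \in S$ represent $b_k(f) \in S/p^k$. Then
\[
s_{k+1} \equiv \theta^c s_k \pmod{p^k}.
\]

Up to a power of $u$, write $s_j = \sum_i p^i[\alpha_i]$. The first nonzero term has index $i_0 < j$, because $b_j \circ f \neq 0$. For large $n$ this term determines the valuation, so $v_n(s_j) = i_0p^n + v_n([\alpha_{i_0}])$. Take $n$ so large that also $v_n(s_j) + c < jp^n$ and $c < p^n$. Induction on $k$, using the congruence, gives
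\begin{equation} \label{eqn:slow}
v_n(s_k) = v_n(s_j) + c(k-j) \qquad \text{for all } k \geq j.
\end{equation}

Suppose that $f$ vanishes in $\pi_0\tau_n(X)$. By Lemma \ref{lem:tate}, $\theta^d f$ is divisible by $t_n$ in $\pi_\ast X^{hS^1}$ for some $d$. Applying $b_k$, we get $\theta^d s_k \in (t_n,p^k)$. So $v_n(s_k) \geq kp^n - d$ for all $k$, which contradicts \eqref{eqn:slow}.
\end{proof}

\begin{thm} \label{thm:equivalences}
Let $\cA$ satisfy the K\"unneth formula at $p$, and let $x \in K_0(\cA)$. Then $\ch(x) = 0$ in $\HH_0(\cA)$ if and only if $x$ is torsion in $\pi_0\Kp(\cA)$.
\end{thm}

\begin{proof}
Put $M = \bF(\cA)$. By Lemma \ref{lem:completion}, $M$ is cellular, and $x$ is torsion in $\pi_0\Kp(\cA)$ if and only if it is torsion in $\pi_0\Gh(M)$.

We first remove the torsion. The torsion submodule of $\pi_\ast\Gh(M)$ is a finite sum of cyclic modules. A generator of order $p^j$ extends to a map from a Moore spectrum to $\Gh(M)$. This lifts to $\Gamma(M)$, and so gives a map from a shift of $\one/p^j$ to $M$. Let $M'$ be the cone of the sum of these maps. It is cellular, and $\pi_\ast\Gh(M')$ is the quotient of $\pi_\ast\Gh(M)$ by its torsion. Since $p$ is invertible on $\one/t_n$ in $\cE$, replacing $M$ by $M'$ changes neither $\tau_n(M)$ nor $\Hom_\cE(M,\one/t_n)$.

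The object $M' \oplus M'[1]$ lies in $\cD/\cI$, as this holds for any object of an idempotent completion. By the calculus of fractions, the map $(x,0) : \one \to M' \oplus M'[1]$ is isomorphic to the image of a map $f : \one \to X$ in $\cD$. We apply Proposition \ref{prop:estimate} to $f$.

If $x$ is torsion in $\pi_0\Kp(\cA)$, then $\hat{f} = 0$. Part (1) of the proposition and part (2) of Corollary \ref{cor:hochschild} give $\ch(x) = 0$. If $x$ is not torsion, then $\hat{f} \neq 0$. Part (2) of the proposition and part (1) of the corollary give $\ch(x) \neq 0$.
\end{proof}

\section{Hochschild homology of noncommutative quotients}

\subsection{The dimension formula}

Consider the category whose objects are the dg-categories satisfying the K\"unneth formula at $p$, with morphisms $K_0(\cA^{\op} \otimes \cB) \otimes \bQ$. It has two symmetric monoidal functors to finite dimensional super vector spaces:
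\[
\Omega_1(\cA) = \HH_{ev}(\cA) \oplus \HH_{odd}(\cA), \qquad \Omega_2(\cA) = \big(\pi_0\Kp(\cA) \oplus \pi_1\Kp(\cA)\big)[1/p].
\]
The first is defined over $\bC$ and the second over $\bQ_p$. Theorem \ref{thm:equivalences}, applied to $\cA^{\op} \otimes \cB$, says that
\begin{equation} \label{eqn:kernels}
\Omega_1 \text{ and } \Omega_2 \text{ kill the same morphisms.}
\end{equation}

Dimensions can be read off from such vanishing. Let $S_{a,b}$ be the Schur functor of the rectangular partition with $a+1$ rows and $b+1$ columns. It is the image of an idempotent $e_{a,b} \in \bQ[\mathfrak{S}_N]$, where $N = (a+1)(b+1)$. For a super vector space $V$ we have \cite[Corollaire 1.9]{De}
\begin{equation} \label{eqn:schur}
S_{a,b}(V) = 0 \iff \dim V_{ev} \leq a \text{ and } \dim V_{odd} \leq b.
\end{equation}

\begin{thm} \label{thm:dimension}
If $\cA$ satisfies the K\"unneth formula at $p$, then $\Omega_1(\cA)$ and $\Omega_2(\cA)$ have the same even dimension and the same odd dimension. This applies to $\cA = \cC^G$, where $\cC$ satisfies the K\"unneth formula at $p$ and $G$ is a finite $p$-group. In that case $\Kp(\cA) = \Kp(\cC)^{hG}$.
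\end{thm}

\begin{proof}
Apply \eqref{eqn:kernels} to $e_{a,b}$ acting on $\cA^{\otimes N}$, for all $a$ and $b$, and use \eqref{eqn:schur}. The last claims are Proposition \ref{prop:quotient}.
\end{proof}

Now let $G$ be cyclic of order $p^k$ with generator $g$, and let $\chi$ be the character with $\chi(g) = e^{2\pi i/p^k}$. The character group $\widehat{G}$ acts on $\cA = \cC^G$ by tensor product. On $\Kp(\cC)^{hG}$, the character $\chi$ acts by the class of the associated line bundle in $KU_p^0(BG)$.

The Hochschild complex of $\cC \rtimes G$ is graded by the product of the group elements in a chain. This gives the usual decomposition
\[
\HH_\ast(\cC^G) = \bigoplus_{h \in G} \HH_\ast(\cC,h)^G.
\]
With a suitable convention, $\chi$ acts on the summand of $h$ by $\chi(h)$. Also, $h$ acts trivially on $\HH_\ast(\cC,h)$. So the summand of a generator $h$ is all of $\HH_\ast(\cC,h)$.

\begin{thm} \label{thm:sectors}
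Let $\cC$ satisfy the K\"unneth formula at $p$. Then $\HH_\ast(\cC,g)$ has the same even and odd dimensions as the $\bQ_p(\zeta_{p^k})$-vector space $\Omega_2(\cC^G)/\Phi(\chi)$.
\end{thm}

\begin{proof}
Let $(r_0|r_1)$ be the dimension of the latter space. After adjoining $\zeta_{p^k}$, write $\Omega_i(\cA) = \bigoplus_{h \in G} \Omega_{i,h}$ for the eigenspace decomposition under $\widehat{G}$. Since $\Phi$ is irreducible over $\bQ_p$, the space $\Omega_{2,h}$ has dimension $(r_0|r_1)$ for every generator $h$.

The characters of $\widehat{G}^N$ of the form $(h,\dots,h)$, with $h$ a generator, form a Galois stable set. So the sum $\varepsilon$ of their idempotents lies in $\bQ[\widehat{G}^N]$. It commutes with $\mathfrak{S}_N$. The image of $\varepsilon\, e_{r_0,r_1}$ on $\Omega_i(\cA^{\otimes N})$ is $\bigoplus_h S_{r_0,r_1}(\Omega_{i,h})$, summed over the generators. This vanishes for $i = 2$, hence for $i = 1$ by \eqref{eqn:kernels}. So each $\Omega_{1,h}$ has dimension at most $(r_0|r_1)$.

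Next let $\varepsilon_0 \in \bQ[\widehat{G}]$ project onto the sum of the eigenspaces of all generators. Apply \eqref{eqn:kernels} and \eqref{eqn:schur} to the idempotents $\varepsilon_0^{\otimes N} e_{a,b}$. This shows that $\bigoplus_h \Omega_{1,h}$ and $\bigoplus_h \Omega_{2,h}$ have the same even and odd dimensions. So all the inequalities are equalities.
\end{proof}

\subsection{The Smith inequality}

In this subsection $\cC$, $G$, $g$ and $\chi$ are as in Theorem \ref{thm:sectors}. Homotopy groups are $\bZ/2$-graded, and $\ell(-)$ denotes the length of a finite $\bZ_p$-module.

\begin{thm} \label{thm:smith}
We have $\dim_\bC \HH_\ast(\cC,g) \leq \ell\big( \pi_\ast(K^{top}(\cC)/p)^g \big)$.
\end{thm}

\begin{proof}
Put $d = \dim \HH_\ast(\cC,g)$, $V = \Kp(\cC)^{hG}$ and $\lambda = 1 - \chi$. By Theorem \ref{thm:sectors}, $\pi_\ast V$ surjects onto $\bZ_p[\zeta_{p^k}]^d$. So the cokernel of $\lambda$ on $(\pi_\ast V)/p$ has length at least $d$. This group is finite, so the kernel has the same length. It is a subgroup of $\pi_\ast(V/p)$, so the kernel of $\lambda$ on $\pi_\ast(V/p)$ also has length at least $d$. The long exact sequence of $\lambda$ now gives
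\[
\ell\big(\pi_\ast(V/(p,\lambda))\big) \geq 2d.
\]

The class $\lambda$ is the Euler class of the line bundle on $BG$ attached to $\chi$. The unit circle bundle of this line bundle is a circle, and its fundamental group maps onto $G$ by $1 \mapsto g$. By the Gysin sequence, $V/\lambda$ is the fiber of $1 - g$ on $\Kp(\cC)$. So the left side above equals $2\,\ell\big(\pi_\ast(K^{top}(\cC)/p)^g\big)$.
\end{proof}

In good cases the answer depends only on the action on the lattice.

\begin{cor}
Let $\cC$ be geometric. Suppose that $K_1^{top}(\cC) = 0$, that $H = K_0^{top}(\cC)$ is torsion-free, and that $H^1(G;H) = 0$. Then $\HH_{odd}(\cC,g) = 0$ and $\dim \HH_{ev}(\cC,g) = \operatorname{tr}(g|H)$.
\end{cor}

\begin{proof}
Since $G$ is cyclic, all odd cohomology of $G$ with coefficients in $H$ vanishes. So the homotopy fixed point spectral sequence for $\Kp(\cC)^{hG}$ is concentrated in even total degree. Theorem \ref{thm:sectors} gives the vanishing, and the Lefschetz formula \cite{Po} gives the dimension.
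\end{proof}

The condition on $H^1$ holds, for instance, when $g$ permutes a basis of $H$.

\subsection{The lattice conjecture}

Blanc's Chern character is obtained by realization from the lax symmetric monoidal map $K \to \HP$. It therefore carries the pairing $K^{top}_i(\cA) \times K^{top}_{-i}(\cA^{\op}) \to \bZ$ to the pairing on periodic cyclic homology. For smooth and proper $\cA$ the latter pairing is perfect. A \emph{full lattice} in a complex vector space is the $\bZ$-span of a basis.

\begin{thm} \label{thm:lattice}
Let $\cA$ satisfy the K\"unneth formula at $p$. The following are equivalent:
\begin{enumerate}
\item $K^{top}_\ast(\cA)$ has no subgroup isomorphic to $\bQ_p/\bZ_p$;
\item for both $\cA$ and $\cA^{\op}$, and for all $i$, the image of $\ch : K^{top}_i \to \HP_i$ is a full lattice.
\end{enumerate}
If the groups $K^{top}_i(\cA)$ are finitely generated, then $\ch \otimes \bC$ is an isomorphism.
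\end{thm}

\begin{proof}
Passing to opposite categories identifies the groups $K^{top}_i(\cA)$ and $K^{top}_i(\cA^{\op})$, so (1) is symmetric. Let $r_i = \dim \HP_i(\cA)$. By Theorem \ref{thm:dimension} and \cite{Ka}, this is also the rank of $\pi_i\Kp(\cA)$. There is an exact sequence
\[
0 \to \operatorname{Ext}\big(\bQ_p/\bZ_p, K^{top}_i(\cA)\big) \to \pi_i\Kp(\cA) \to \Hom\big(\bQ_p/\bZ_p, K^{top}_{i-1}(\cA)\big) \to 0.
\]
The first term is finitely generated over $\bZ_p$, and by Nakayama's lemma it is spanned by the image of $K^{top}_i(\cA)$. The last term is torsion-free. So (1) holds if and only if $K^{top}_i$ spans $\pi_i\Kp[1/p]$ for all $i$, for both $\cA$ and $\cA^{\op}$. The pairing on $\pi_\ast\Kp[1/p]$ is perfect by Lemma \ref{lem:formal}. Hence (1) holds if and only if the integral pairing has rank $r_i$ for all $i$.

Condition (2) implies this rank condition, because the pairing on $\HP$ is perfect. Conversely, suppose that classes $x_1,\dots,x_{r_i}$ for $\cA$ and $y_1,\dots,y_{r_i}$ for $\cA^{\op}$ have a nonsingular pairing matrix. Their Chern characters are then bases. The image of $K^{top}_i(\cA)$ contains the span of the $\ch(x_j)$, and lies in the lattice dual to the $\ch(y_j)$. So it is a full lattice, and the same argument applies to $\cA^{\op}$.

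Finally, if the groups are finitely generated, then (1) holds and $K^{top}_i(\cA)$ has rank $r_i$. So $\ch \otimes \bC$ is a surjection between vector spaces of the same dimension.
\end{proof}

\end{document}
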